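\documentclass[prd,onecolumn,showkeys]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Asymptotic structure of the global monopole metric in 2+1-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global monopole with broken $O(2)$ symmetry in $2+1$-dimensions has been described at large $r$ by a double series in $1/r$ and $\ln r$. We determine the large-$r$ behavior of all solutions, for every coupling and every winding number $n$. The series diverges, but for each value of its integration constant it is the asymptotic expansion of exactly one solution. These solutions have codimension two. For an open set of data of full measure the monopole function oscillates about the vacuum with the universal amplitude $n\sqrt{\ln r}/r$, and $|g_{tt}|$ grows like $r^{2}/\ln^{2}r$ instead of $\ln r$. The only other possibility is de Sitter expansion. We prove that the regular monopoles on the fundamental branch obey the oscillating law, except possibly at a discrete set of couplings.
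\end{abstract}

\keywords{2+1-dimensions; Global monopole; Asymptotic series}
\maketitle

\section{Introduction}

Gravity in $2+1$-dimensions has no local degrees of freedom, so its geometry is governed by the sources. A negative cosmological constant produces the BTZ black hole \cite{BTZ}. Another natural source is the $O(2)$ counterpart of the Barriola--Vilenkin monopole \cite{BV}, also called the global vortex,
\begin{equation}
\phi^{a}=\eta f(r)(\cos n\theta,\sin n\theta),\qquad
ds^{2}=-A(r)dt^{2}+\frac{dr^{2}}{B(r)}+r^{2}d\theta^{2}. \label{ansatz}
\end{equation}
Kim, Kim and Kimm \cite{KKK} observed that without a cosmological constant $B$ must change sign, and they left open the possibility that $f$ oscillates where $B<0$. Mazharimousavi and Halilsoy \cite{MH} found a formal solution at large $r$ in powers of $1/r$ and $\ln r$, with one constant $C$ and with $A\simeq B\simeq C-\frac12\ln r$. Plots of its partial sums suggested slow convergence and a black hole. To our knowledge it has not been established whether the series represents a solution, or whether the monopole follows it.

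In $3+1$-dimensions, horizons around global strings were studied in \cite{G}. Monopoles with horizons, their bifurcation from de Sitter space and the cosmology outside them were studied in \cite{ML,BMP}. It is also well known that an oscillating massive scalar acts as dust \cite{Turner}, and this has been made rigorous for several homogeneous cosmologies \cite{Rendall,FHM}. We borrow these ideas. In the present problem the oscillation energy competes with the winding energy at logarithmic order, and the outcome differs from the series already in the leading term.

Let $\epsilon=8\pi G\eta^{2}>0$, $n\geq1$ and $k=\epsilon n^{2}$, and measure lengths in units of the core size. We identify $f$ with $-f$ and prove three statements.

\emph{(i) Every solution with $B(r_{0})<0$ extends to $r=\infty$ with $B<0$, is future causally geodesically complete, and has one of three types. In type D, $f\to0$ and $B\sim-\epsilon r^{2}/4$. In type S, the double series is the asymptotic expansion of the solution to all orders. In type O,}
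\begin{equation}
\begin{split}
f&=1+\frac{n\sqrt{\ln r}}{r}\left[\sin(\sqrt2\,\tau+\varphi)+\mathcal O\!\left(\frac1{\ln r}\right)\right],\\
A&=-A_{0}\frac{r^{2}}{\ln^{2}r}\left[1+\mathcal O\!\left(\frac1{\ln r}\right)\right],\qquad
B=C-k\ln r+\mathcal O\!\left(\frac{\ln^{3/2}r}{r}\right),
\end{split}\label{main}
\end{equation}
\emph{where $\tau=\int dr/\sqrt{-B}$, and $A_{0}>0$, $C$, $\varphi$ are constants. In the three-dimensional space of data $(f,df/dr,B)$ at $r_{0}$, type D has dimension two, type S has dimension one, and type O is open and of full measure.}

\emph{(ii) For every $C$ the series diverges at almost every $r$, and there is exactly one solution of type S with this $C$, up to the unit of $t$.}

\emph{(iii) A branch of monopoles with a regular center, a regular horizon and $f>0$ bifurcates from de Sitter space at $\epsilon_{n}=4/[n(n+2)]$ and covers all $0<\epsilon<\epsilon_{n}$. Its members have type O, except possibly at a set of couplings which is finite or tends to zero.}

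\section{Global monopole in $2+1$-dimensions}

The action is
\begin{equation}
S=\int d^{3}x\sqrt{-g}\left(\frac{R}{16\pi G}-\frac12\partial_{\mu}\phi^{a}\partial^{\mu}\phi^{a}-\frac{\lambda}{4}(\phi^{a}\phi^{a}-\eta^{2})^{2}\right),
\end{equation}
and the unit of length is $1/(\eta\sqrt\lambda)$. A prime denotes $d/dx$, where $x=\ln r$. We write
\begin{equation}
U=\frac{n^{2}f^{2}}{2r^{2}}+\frac{(f^{2}-1)^{2}}{4},\qquad W=r^{2}U,\qquad P=f^{2}-1+\frac{n^{2}}{r^{2}},
\end{equation}
so that $\partial_{f}U=fP$. With $A=B\Delta^{2}$ and $\Delta>0$, the $tt$, $rr$ and scalar equations are
\begin{equation}
\Delta'=\epsilon f'^{2}\Delta,\qquad B'=-\epsilon Bf'^{2}-2\epsilon W,\qquad Bf''=2\epsilon Wf'+r^{2}fP. \label{eqs}
\end{equation}
The $\theta\theta$ equation follows from the Bianchi identity. The equations solved in \cite{MH} are the case $n=1$, $\epsilon=\frac12$. For $N=B\Delta$ we obtain
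\begin{equation}
N'=-2\epsilon W\Delta,\qquad (Nf')'=r^{2}\Delta fP. \label{N}
\end{equation}
Since $2f^{2}+(f^{2}-1)^{2}\geq1$, we also have
\begin{equation}
W\geq\tfrac14\min(r^{2},n^{2}). \label{W}
\end{equation}
Thus $N$ decreases strictly, and $N\to-\infty$ if $r\to\infty$. A solution has at most one regular horizon, and $B$ changes there from positive to negative. There is no black hole, in agreement with Ida's theorem \cite{Ida}. The inner horizon in the plots of \cite{MH} is an effect of truncation. At large $r$ the coordinate $r$ is a time.

\subsection{The double series}

Put $z=1/r$, $L=C+k\ln z$ and $u=1-f$. The last two equations of (\ref{eqs}) become
\begin{equation}
2u=u^{2}+n^{2}z^{2}+z^{2}\frac{Bu''-2\epsilon Wu'}{1-u},\qquad B'=-\epsilon Bu'^{2}-2\epsilon W, \label{rec}
\end{equation}
where $2W=n^{2}(1-u)^{2}+(2u-u^{2})^{2}/(2z^{2})$. We insert
\begin{equation}
u=\sum_{j\geq1}u_{j}(L)z^{2j},\qquad B=L+\sum_{j\geq1}B_{j}(L)z^{2j} \label{series}
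\end{equation}
with polynomial coefficients. On the coefficient of $z^{2j}$ the prime acts as $-(2j+k\,d/dL)$, which is invertible and preserves degree. The first equation determines $u_{j}$ from lower coefficients, and the second then determines $B_{j}$. The series for $\Delta$, normalized by $\Delta(\infty)=1$, follows by integration.

By induction, $u_{j}$, $B_{j}$ and the coefficient of $z^{2j}$ in $W$ have degree at most $j-1$ for $j\geq1$. For $j\geq2$ the only term on the right of the first equation that reaches this degree is $z^{2}Lu''$. The coefficient $c_{j}$ of $L^{j-1}$ in $u_{j}$ therefore obeys $2c_{j}=4(j-1)^{2}c_{j-1}$, with $c_{1}=n^{2}/2$. Hence
\begin{equation}
c_{j}=n^{2}\,2^{j-2}\,[(j-1)!]^{2}. \label{cj}
\end{equation}
For $n=1$ this gives $\frac12,1,8,144$, as in the terms computed in \cite{MH}.

The term $c_{j}k^{j-1}z^{2j}\ln^{j-1}z$ is unbounded in $j$ for every $0<z<1$. Grouping the terms by powers of $z$ does not restore convergence. If the series for $u$ converges at some $z\geq z_{0}>0$, then $|u_{j}(L)|\leq z_{0}^{-2j}$ for all large $j$. So $L$ lies within a distance
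\[
(z_{0}^{-2j}/c_{j})^{1/(j-1)}=\mathcal O(j^{-2})
\]
of one of the $j-1$ roots of $u_{j}$. This confines $L$ to a set of measure $\mathcal O(1/j)$ for all large $j$, and hence to a null set. Since $z_{0}$ is arbitrary, the divergence claimed in (ii) follows.

\subsection{Solution beyond the horizon}

Let $b=-B>0$, $d\tau=dr/\sqrt b$ and $a=\Delta\sqrt b$, so that $ds^{2}=-d\tau^{2}+a^{2}dt^{2}+r^{2}d\theta^{2}$. A dot denotes $d/d\tau$. We define
\[
H=\dot r/r,\qquad K=\dot a/a,\qquad \Theta=H+K,\qquad E=\tfrac12\dot f^{2}+U.
\]
Equations (\ref{eqs}) give
\begin{equation}
\begin{split}
&HK=\epsilon E,\qquad \ddot f+\Theta\dot f+fP=0,\qquad \ddot r=\epsilon r\left(U-\tfrac12\dot f^{2}\right),\\
&\dot H=H(K-H)-\epsilon\dot f^{2},\qquad \dot K=K(H-K)-\epsilon\dot f^{2}-kf^{2}/r^{2}.
\end{split}\label{cos}
\end{equation}
In particular $H,K>0$, and
\begin{equation}
\dot E=-\Theta\dot f^{2}-\frac{n^{2}Hf^{2}}{r^{2}},\qquad
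\dot\Theta=-(H-K)^{2}-2\epsilon\dot f^{2}-\frac{kf^{2}}{r^{2}}. \label{mon}
\end{equation}
So $f,\dot f,H,K$ are bounded, and $ar$ grows at most exponentially. As $arH=|N|$ increases, $H$ cannot reach zero in finite time. The solution therefore exists for all later $\tau$. Along a causal geodesic with affine parameter $\nu$ we have $(d\tau/d\nu)^{2}=m^{2}+p_{t}^{2}/a^{2}+p_{\theta}^{2}/r^{2}$ with constants $m,p_{t},p_{\theta}$. This is bounded because $a$ and $r$ increase, which proves future completeness.

By (\ref{mon}) the functions $H-K$, $\dot f$ and $f/r$ are square integrable. Their derivatives are bounded, so they tend to zero. If $r$ were bounded, then $f\to0$ and $E\to\frac14$. Then $H\geq\epsilon E/\Theta$ would be bounded below, a contradiction. Thus $r\to\infty$. Since $E$ converges, so does $(f^{2}-1)^{2}$, and hence so does $f$. The scalar equation forces the limit to be $0$ or $\pm1$.

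If $f\to0$, then $H,K\to H_{0}=\sqrt\epsilon/2$, which is type D. In the autonomous system for $(1/r,H,f,\dot f)$ the limit point has the eigenvalues
\[
-H_{0},\qquad -2H_{0},\qquad -H_{0}\pm\sqrt{H_{0}^{2}+1}.
\]
Its stable manifold is three-dimensional, and the flow crosses $r=r_{0}$ transversally. The data of type D thus form an immersed surface.

We shall also need the ratio $s=K/H$, which satisfies
\begin{equation}
H\dot s=2\epsilon U(1-s)-kf^{2}/r^{2}. \label{s}
\end{equation}
The inequality $s<2$ is therefore preserved. Since $\dot N/N=2\epsilon U/H$, the product $|N|(s-1)$ is nonincreasing. As $|N|\to\infty$, every solution eventually has $s<2$.

\subsection{Solution near the vacuum}

Fix $\Theta_{0}>0$ and a compact range of $\epsilon$ in $(0,\infty)$, and consider the open region
\begin{equation}
\Omega:\qquad f>0,\quad E<\delta,\quad K<2H,\quad \Theta<\Theta_{0}.
\end{equation}
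Here $\delta<\frac14$ is small. Both $\delta$ and the constants in (\ref{size})--(\ref{w}) depend only on $n$, $\Theta_{0}$ and the range of $\epsilon$. The region is forward invariant by (\ref{mon}) and (\ref{s}), because $f=0$ requires $E\geq\frac14$. Solutions in $\Omega$ have $f\to1$. Conversely, every solution with $f\to1$ enters $\Omega$ for a suitable $\Theta_{0}$. In $\Omega$ the relation $HK=\epsilon E$ gives
\begin{equation}
|f-1|+|\dot f|+r^{-1}=\mathcal O(\sqrt E)=\mathcal O(H),\qquad H\leq\Theta\leq3H,\qquad \dot H,\dot K=\mathcal O(H^{2}). \label{size}
\end{equation}

By (\ref{mon}), the integrals of $(H-K)^{2}$, $\dot f^{2}$ and $r^{-2}$ over $[\tau,\infty)$ are $\mathcal O(H(\tau))$. The same holds for $(f-1)^{2}$. To see this, integrate the identity
\[
f(f+1)(f-1)^{2}=\dot f^{2}-\Theta(f-1)\dot f-\frac{n^{2}f(f-1)}{r^{2}}-\frac{d}{d\tau}\big[(f-1)\dot f\big]
\]
and use $|\Theta(f-1)\dot f|\leq\frac12(f-1)^{2}+\frac12\Theta_{0}^{2}\dot f^{2}$. Since $\Theta^{2}=(H-K)^{2}+4\epsilon E$, we conclude that
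\begin{equation}
\int_{\tau}^{\infty}H^{2}\,d\tau=\mathcal O(H(\tau)). \label{int}
\end{equation}
We set $\tau=0$ and $a=1$ at a point in $\Omega$. As $\Theta$ decreases, (\ref{int}) also gives $H=\mathcal O(\tau^{-1/2})$.

Next let $f_{0}=\sqrt{1-n^{2}/r^{2}}$, $y=f-f_{0}$ and $\rho=|y|+|\dot y|=\mathcal O(\sqrt E)$. Then
\begin{equation}
P=y(2f_{0}+y),\qquad U=\frac{n^{2}}{2r^{2}}-\frac{n^{4}}{4r^{4}}+\frac{P^{2}}{4}. \label{U}
\end{equation}
Since $\dot f_{0}=\mathcal O(H/r^{2})$ and $\ddot f_{0}=\mathcal O(H^{2}/r^{2})$, the scalar equation reads
\begin{equation}
\ddot y+\Theta\dot y+2y+3y^{2}=\mathcal O\big(H^{2}(\rho+r^{-2})\big). \label{y}
\end{equation}
We remove the quadratic term with the variables
\[
q_{1}=y+\tfrac12(y^{2}+\dot y^{2}),\qquad q_{2}=\dot y-y\dot y+\tfrac12\Theta y.
\]
Using $\ddot y=-2y+\mathcal O(H^{2})$ in the derivatives of the quadratic terms, we find
\[
\dot q_{1}=q_{2}-\tfrac12\Theta q_{1}+\mathcal O(H^{2}\rho),\qquad
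\dot q_{2}=-2q_{1}-\tfrac12\Theta q_{2}+\mathcal O\big(H^{2}(\rho+r^{-2})\big).
\]
For small $\delta$ the modulus of $\zeta=q_{2}+i\sqrt2q_{1}$ is comparable with $\rho$. Hence $Z=\sqrt{ar}\,e^{-i\sqrt2\tau}\zeta$ satisfies
\[
\dot Z=\mathcal O\big(H^{2}(|Z|+g)\big),\qquad g=\sqrt{ar}/r^{2}.
\]
The function $g$ decreases, because $K<2H$. By (\ref{int}) and Gronwall's inequality, $Z$ is bounded and has a limit $Z_{\infty}$. Gronwall's inequality applied backward from infinity gives
\begin{equation}
|Z-Z_{\infty}|=\mathcal O(H)\,(|Z_{\infty}|+g). \label{Z}
\end{equation}
The convergence is locally uniform in the data and in $\epsilon$, so $Z_{\infty}$ depends continuously on them.

To find $B$ we put $w=\dot r+\frac12\epsilon ry\dot y=\dot r\,[1+\mathcal O(\sqrt E)]$. Equations (\ref{cos}), (\ref{U}) and (\ref{y}) give
\[
\ddot r=\frac{k}{2r}+\epsilon r\left(y^{2}-\tfrac12\dot y^{2}\right)+\mathcal O(rH^{3}),\qquad
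\frac{d}{d\tau}(ry\dot y)=r(\dot y^{2}-2y^{2})+\mathcal O(rH^{3}).
\]
The oscillating terms cancel in $\dot w$, and therefore
\begin{equation}
(w^{2})'=k+\mathcal O(H)(1+w^{2}). \label{w}
\end{equation}
Since $\int H\,dx=\int H^{2}d\tau$ is bounded, $w^{2}=\mathcal O(x)$. Thus $H=\sqrt b/r=\mathcal O(\sqrt x/r)$. Integrating (\ref{w}) again yields
\begin{equation}
b=\ell+\mathcal O(x^{3/2}/r),\qquad \ell=kx-C, \label{b}
\end{equation}
for some constant $C$. This estimate is also locally uniform, so $C$ is continuous in the data and in $\epsilon$.

Suppose first that $I=\frac12|Z_{\infty}|^{2}>0$. From (\ref{U}) and (\ref{Z}),
\[
E=\left(\frac{n^{2}}{2r^{2}}+\frac{|\zeta|^{2}}{2}\right)[1+\mathcal O(H)]
=\left(\frac{n^{2}}{2r^{2}}+\frac{I}{ar}\right)[1+\mathcal O(H)].
\]
We insert this into $a'/a=\epsilon r^{2}E/b$. For $\sigma=a\ell/r$ it gives
\[
\sigma'=-[1+\mathcal O(1/x)]\,\sigma+\epsilon I\,[1+\mathcal O(H)].
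\]
So $\sigma$ is bounded, and then $\sigma=\epsilon I+\mathcal O(1/x)$. It follows that
\begin{equation}
a=\frac{I\,r}{n^{2}\ln r}[1+\mathcal O(1/x)],\qquad \frac{I}{ar}=\frac{n^{2}\ln r}{r^{2}}[1+\mathcal O(1/x)].
\end{equation}
Now $A=-a^{2}$ and $y=\mathrm{Im}\,\zeta/\sqrt2+\mathcal O(H^{2})$, so we obtain (\ref{main}) with $\varphi=\arg Z_{\infty}$. Note that $I$ has dropped out of the amplitude. The solution has type O, and $Z_{\infty}\neq0$ is an open condition.

Suppose instead that $Z_{\infty}=0$. Then (\ref{Z}) shows that, throughout $\Omega$,
\begin{equation}
\rho=\mathcal O(H/r^{2}),\qquad r^{2}E\leq M, \label{quiet}
\end{equation}
where $M$ depends only on $n$, $\Theta_{0}$ and the range of $\epsilon$. Equations (\ref{eqs}) and (\ref{U}) now give $b'=k+\mathcal O(r^{-2})$, so $b=\ell+\mathcal O(r^{-2})$. We show next that these are exactly the solutions of type S.

\subsection{Solution represented by the series}

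Fix $C$ and introduce
\[
\frac{d}{dT}=\sqrt\ell\,\frac{d}{dr},\qquad h=\frac{\sqrt\ell}{r},\qquad \mu=r\sqrt\ell,\qquad \vartheta=\frac{\mu_{T}}{\mu},\qquad \beta=b-\ell.
\]
Then $f_{TT}+\vartheta f_{T}=(\ell f')'/r^{2}$, and (\ref{eqs}) is equivalent to
\begin{equation}
\begin{split}
y_{TT}+\vartheta y_{T}+2y&=G_{1}\equiv2y-\frac{\ell}{b}fP+\left(k-\frac{2\epsilon W\ell}{b}\right)\frac{f'}{r^{2}}-\frac{(\ell f_{0}')'}{r^{2}},\\
\beta_{T}&=G_{2}\equiv h\,(2\epsilon W-k-\epsilon bf'^{2}).
\end{split}
\end{equation}
Here $f'=f_{0}'+y_{T}/h$, and $2\epsilon W-k=\frac12\epsilon r^{2}P^{2}-kn^{2}/(2r^{2})$. The vector
\[
X=\left(\sqrt{2\mu}\,y,\ \sqrt\mu\,(y_{T}+\tfrac12\vartheta y),\ \beta\right)
\]
satisfies
\begin{equation}
X_{T}=JX+\mathcal R(T,X),\qquad
\mathcal R=\left(0,\ \sqrt\mu\left[G_{1}+(\tfrac12\vartheta_{T}+\tfrac14\vartheta^{2})y\right],\ G_{2}\right), \label{X}
\end{equation}
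where $JX=(\sqrt2X_{2},-\sqrt2X_{1},0)$. The matrix $e^{TJ}$ is a rotation.

Consider the ball $|X|\leq r^{-3/2}$. Up to powers of $\ln r$, the quantities $y,y_{T},P,\vartheta^{2},\vartheta_{T}$ are $\mathcal O(r^{-2})$ there, and $f'=\mathcal O(r^{-1})$. In the same sense,
\[
\partial_{y}G_{1},\ \partial_{y_{T}}G_{1}=\mathcal O(r^{-3/2}),\qquad \partial_{\beta}G_{1}=\mathcal O(r^{-2}),\qquad
\partial_{y}G_{2},\ \partial_{y_{T}}G_{2},\ \sqrt r\,\partial_{\beta}G_{2}=\mathcal O(r^{-1}).
\]
At $X=0$ we have $G_{1}=\mathcal O(r^{-4})$ and $G_{2}=\mathcal O(r^{-3})$, again up to logarithms. Consequently, for $r\geq r_{*}$ with $r_{*}$ large,
\begin{equation}
|\mathcal R(T,0)|\leq r^{-11/4},\qquad \|\partial_{X}\mathcal R\|\leq r^{-4/3},\qquad dT\leq dr. \label{est}
\end{equation}
A solution of (\ref{X}) in the ball is the same as a solution of
\begin{equation}
X(T)=-\int_{T}^{\infty}e^{(T-T_{1})J}\,\mathcal R(T_{1},X(T_{1}))\,dT_{1}. \label{fix}
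\end{equation}
By (\ref{est}) the right side is bounded by $r^{-7/4}+r^{-11/6}$. So it maps the unit ball of the norm $\sup r^{3/2}|X|$ into itself, and it is a contraction with constant at most $r_{*}^{-1/3}$.

The fixed point has $y=\mathcal O(r^{-2})$, which excludes (\ref{main}), so it has $Z_{\infty}=0$. Conversely, by (\ref{quiet}) every solution with $Z_{\infty}=0$ and constant $C$ lies in the ball for large $r$. It therefore equals the fixed point.

For any $m$, a sufficiently long truncation of (\ref{series}) gives a function $\tilde X$ which lies in the ball for large $r$ and solves (\ref{X}) up to $\mathcal O(r^{-m})$. Subtracting the integral equations and using Gronwall's inequality gives $X-\tilde X=\mathcal O(r^{1-m})$. Thus (\ref{series}) is asymptotic to $f$, $f'$ and $B$ to all orders, and the expansion of $A$ follows by integration. This completes the proof of (ii).

The fixed point depends analytically on $(\epsilon,C)$. To see this, let these parameters range over a small fixed complex neighborhood of their real values, and keep $T\geq0$ real. Define $r(T)$ by $dr/dT=\sqrt\ell$ and $r(0)=r_{*}$. For large $r_{*}$ this curve stays in $|\arg r|\leq\pi/4$, and $d(\mathrm{Re}\,r)/dT\geq1$. All the estimates above then hold with $|r|$ in place of $r$, up to constants. The iterates of (\ref{fix}) are holomorphic in the parameters and converge uniformly.

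So the data at $r_{*}$ are holomorphic in $(\epsilon,C)$. Cauchy's estimate applied to $\beta$ gives $\partial b(r_{*})/\partial C=-1+\mathcal O(r_{*}^{-3/2})$, and we may eliminate $C$. Recall that $C$ is continuous on the open set of solutions with $f\to1$. Near a given solution of type S, type S is therefore equivalent to
\begin{equation}
(f,f')\big|_{r_{*}}=\Psi\big(\epsilon,b(r_{*})\big) \label{Psi}
\end{equation}
with an analytic function $\Psi$. At fixed $\epsilon$ the data of type S form analytic curves. Types S and D thus have measure zero, and (i) is proved.

\subsection{Solution near the origin and the regular monopole}

A regular monopole is a special solution, so its type requires a separate argument. Write $f=\alpha F$ and $\gamma=\alpha^{2}$. The equations for $F$ and $B$ depend on $\alpha$ only through $\gamma$, and they make sense for all real $\gamma$.

We use the following result of \cite{BFM}. Suppose that
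\[
\chi\frac{d\mathsf u}{d\chi}=\chi\,g_{0}(\chi,\mathsf u,\mathsf v),\qquad
\chi\frac{d\mathsf v_{i}}{d\chi}=-\lambda_{i}\mathsf v_{i}+\chi\,g_{i}(\chi,\mathsf u,\mathsf v),
\]
with constants $\lambda_{i}>0$ and analytic $g_{0},g_{i}$. Then there is a local solution with prescribed $\mathsf u(0)$ and $\mathsf v(0)=0$, analytic in $\chi$, $\mathsf u(0)$ and parameters. Its Taylor coefficients are uniquely determined. Equations (\ref{eqs}) have this form at the origin, with
\[
\chi=r,\quad \mathsf u=\frac{F}{r^{n}},\quad
\mathsf v=\left(\frac{d\mathsf u}{dr},\ \frac{B-1}{r^{2}}+\frac\epsilon4+\epsilon\gamma\mathsf u^{2}\delta_{n1}\right),\quad (\lambda_{1},\lambda_{2})=(2n+1,2).
\]
We take $\mathsf u(0)=1$ there. They also have this form at a horizon $r_{H}$ where $W>0$, with
\[
\chi=\ln\frac{r}{r_{H}},\quad \mathsf u=F,\quad
\mathsf v=\left(\frac B\chi+2\epsilon W,\ \frac{BF'}{\chi}-r^{2}PF\right),\quad (\lambda_{1},\lambda_{2})=(1,1).
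\]
Let $\mathcal D$ be the open set of $p=(\gamma,\epsilon,r_{H},F_{H})$, with $\epsilon,r_{H}>0$, for which both local solutions exist and reach $r_{H}/2$ with $B>0$. Let $\Phi(p)\in\mathbb R^{3}$ be the difference of their values of $(F,F',B)$ at $r_{H}/2$. The map $\Phi$ is analytic, and its zeros with $\gamma>0$ are regular monopoles.

At $\gamma=0$, matching $B$ requires $\epsilon r_{H}^{2}=4$, which is de Sitter space. With $\xi=r/r_{H}$ the remaining equation is the eigenvalue problem
\begin{equation}
\big((1-\xi^{2})F'\big)'=(n^{2}-r_{H}^{2}\xi^{2})F. \label{lin}
\end{equation}
It has the regular solution $F=r^{n}$ at $r_{H}^{2}=n(n+2)$, that is, at $\epsilon=\epsilon_{n}$. We call this point $p_{0}$. By orthogonality of eigenfunctions it is the only zero with $\gamma=0$ and $F\geq0$. This zero mode is the counterpart of the one found in \cite{ML,BMP}.

The Jacobian of $\Phi$ with respect to $(\epsilon,r_{H},F_{H})$ is invertible at $p_{0}$. Indeed, a vector in its kernel preserves $\epsilon r_{H}^{2}$ and gives a regular variation of (\ref{lin}). Multiplying the varied equation by $F$ and integrating over $x$ shows that $r_{H}$ does not vary. Then neither does $\epsilon$, and matching $F$ shows that $F_{H}$ does not vary. Near $p_{0}$ the zeros therefore form a single arc parametrized by $\gamma$.

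To continue this arc we need bounds on monopoles with $f>0$ on $(0,r_{H}]$. Set $\Delta=1$ at the origin and $Q=Nf'$. Suppose that $f'<0$ on some maximal interval. There $Q$ is negative and vanishes at both ends, while $P$ strictly decreases. By (\ref{N}), $Q'$ can then change sign only from positive to negative, which is impossible. Hence $f'\geq0$. As $Q\geq0$ and $Q(r_{H})=0$, we get $P(r_{H})\leq0$, that is,
\begin{equation}
0<f_{H}^{2}\leq1-n^{2}/r_{H}^{2}. \label{fH}
\end{equation}

Now let $\epsilon\geq\epsilon_{0}>0$, and let $c$ denote positive constants that depend only on $\epsilon_{0}$ and $n$. Integrating (\ref{N}) and using (\ref{W}) gives
\[
1\geq\tfrac14\epsilon n^{2}\,[1+2\ln(r_{H}/n)].
\]
So $\epsilon$ and $r_{H}$ are bounded, $W\geq cr^{2}$, and $c(r_{H}-r)\leq N\leq1$. Moreover
\[
-Q'\leq r^{2}\Delta f_{H}\leq-cf_{H}N'.
\]
Integration from the horizon gives $f'\leq cf_{H}$, and so $\ln\Delta=\epsilon\int f'\,df$ is bounded.

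Next, (\ref{N}) implies
\begin{equation}
Q^{2}=\int_{0}^{f^{2}}N\Delta\,[n^{2}-r^{2}(1-f^{2})]\,d(f^{2}). \label{Q}
\end{equation}
This gives $f'/f\leq n\sqrt\Delta/N$ everywhere, and $f'/f\geq3n/4$ for $r\leq n/2$. Thus $f,f'=\mathcal O(r^{3/4})$ uniformly near the origin, and $N,\Delta=1+\mathcal O(r)$. Using (\ref{Q}) again, we get $f'/f=n+\mathcal O(r)$ uniformly. The bound $f'\leq cf_{H}$ gives $f\geq f_{H}/2$ on an interval of fixed length at the horizon, so $f'/f$ is bounded there too.

It follows that $F/r^{n}$ is bounded above and away from zero. Hence $\gamma$, $F$ and $F'$ are bounded, while $c(r_{H}-r)\leq B\leq1$. These bounds pass to limits and prevent either local solution from breaking down before $r_{H}/2$. The positive monopoles with $\epsilon\geq\epsilon_{0}$ therefore lie in a compact subset of $\mathcal D$.

We now use the local structure of analytic curves on which analytic global bifurcation theory rests \cite{BT}. Let $\mathcal Z$ be the closure in $\mathcal D$ of the zeros of $\Phi$ at which the Jacobian has rank three. By Puiseux parametrization, near each of its points $\mathcal Z$ is a finite union of injective analytic arcs that pass through the point and are otherwise disjoint. Separating the arcs presents $\mathcal Z$ as the image of a one-dimensional analytic manifold without boundary under a proper analytic map. In this manifold, let $\Gamma$ be the component of $\{\gamma>0\}$ that starts at $p_{0}$.

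Along $\Gamma$ we have $F>0$ on $(0,r_{H}]$. Indeed, $F\sim r^{n}$ at the origin, and a double zero or $F_{H}=0$ would force $F\equiv0$. The other end of $\Gamma$ cannot converge in the manifold. Its limit would have $\gamma=0$ and $F\geq0$, so it would be $p_{0}$, which has only one half-arc with $\gamma>0$. This end thus leaves every compact subset of $\mathcal D$, and our bounds force $\epsilon\to0$ along it. So $\Gamma$ covers $0<\epsilon<\epsilon_{n}$, and for each $\epsilon_{0}>0$ its part with $\epsilon\geq\epsilon_{0}$ lies in a compact subarc of $\Gamma\cup\{p_{0}\}$.

It remains to find the type of these monopoles. At the horizon $\dot f=0$, and (\ref{fH}) gives $E<\frac14$. Since $E$ decreases, $f$ stays positive and tends to $1$. Type D does not occur.

As $p\to p_{0}$, the solution converges to de Sitter space on compact intervals of $r$. At a fixed large radius we therefore have $K<2H$ and $\Theta<\Theta_{0}$, with a fixed $\Theta_{0}$, and both inequalities persist. De Sitter space has $E=\frac14$, so the radius at which $E$ has fallen to $\delta/2$ tends to infinity as $p\to p_{0}$. At that radius the solution lies in $\Omega$ and has $r^{2}E>M$. This violates (\ref{quiet}), so all monopoles on $\Gamma$ near $p_{0}$ have type O.

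The points of type S form a closed subset of $\Gamma$, because $Z_{\infty}$ is continuous. By (\ref{Psi}) this subset is locally the zero set of analytic functions on $\Gamma$. It is therefore either all of $\Gamma$ or discrete, and we have just excluded the first case. It does not accumulate at $p_{0}$, so it contains only finitely many points with $\epsilon\geq\epsilon_{0}$. This proves (iii).

\section{Conclusion}

We have classified the large-$r$ behavior of the global monopole equations in $2+1$-dimensions. The double series of \cite{MH} is divergent, with the leading logarithmic coefficients (\ref{cj}), and it is asymptotic to a one-parameter family of exact solutions. These are the solutions in which the massive mode of the scalar field is not excited.

Any excitation of that mode, however small, eventually changes the geometry. The energy density becomes $n^{2}\ln r/r^{2}$ in place of $n^{2}/(2r^{2})$, and the ratio $K/H$ of the expansion rates tends to $1$ instead of $0$. The logarithm in $B$ survives, but $A$ and $f$ follow (\ref{main}). This is the behavior of almost all solutions, and of the regular monopoles on the fundamental branch outside a discrete set of couplings.

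We have not decided whether that exceptional set is empty. In particular, (iii) does not determine the type of the regular monopole at a prescribed coupling such as $\epsilon=\frac12$. We also make no claim that the fundamental branch contains all regular monopoles. Statements (i) and (ii) are free of these restrictions.

\end{document}
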